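\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\supp}{supp}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ell}{\hat{\boldsymbol\ell}^{\downarrow}}
\newcommand{\bn}{\boldsymbol{n}}

\title[Random multicurves of finite length]{Length partition of random multicurves of finite length \\ on expanding hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study random multicurves whose length is proportional to the genus, on prescribed hyperbolic surfaces. Take any sequence of closed hyperbolic surfaces that converges locally to the hyperbolic plane, with systole and spectral gap bounded below. Give each multicurve $\gamma$ a probability proportional to $e^{-s\ell(\gamma)}$. We prove that for every $0<s<1$ the length of $\gamma$ is of the order of the genus, and that the normalized lengths of its components converge to the Poisson--Dirichlet distribution of parameter $1/2$. An additional weight $t$ per component changes the parameter to $t/2$. Delecroix and Liu found this law by sending the length to infinity before the genus, a regime in which the surface plays no role. Our proof uses neither Mirzakhani's integration formula nor intersection numbers.
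\end{abstract}

\maketitle

\section{Introduction}

\subsection{Length statistics at the scale of the genus}
Let $X$ be a closed connected oriented hyperbolic surface of genus $g$. By a \emph{multicurve} we mean a finite sum $\gamma=m_1\gamma_1+\dots+m_k\gamma_k$, possibly empty, where the $\gamma_i$ are pairwise disjoint simple closed geodesics and the $m_i$ are positive integers. The terms of the sum are the \emph{components} of $\gamma$. We write $K(\gamma)=k$ for their number and $\ell(\gamma)=\sum m_i\ell(\gamma_i)$ for the total length. Sorting the ratios $m_i\ell(\gamma_i)/\ell(\gamma)$ in decreasing order and appending zeros gives a point $\Ell(\gamma)$ of $[0,1]^\NN$, which carries the product topology.

Delecroix and Liu~\cite{DL22} draw $\gamma$ uniformly among the multicurves of length at most $R$. They first let $R\to\infty$, so that $\Ell(\gamma)$ has a limit law depending only on $g$~\cite{Mir08,Mir16,AH22,Liu22}. They then let $g\to\infty$ and, using~\cite{Agg21,DGZZ22}, obtain the Poisson--Dirichlet distribution $\PD(1/2)$. The first limit removes the surface from the problem and replaces it by a sum of intersection numbers. It leaves open how long a multicurve must be for the law to appear, and what happens on a given surface at a given length.

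We show that the law is already there when the length is proportional to $g$. We control the length by an exponential weight. For $s,t>0$ set
\[
\PP_{s,t}(\gamma)\coloneqq\frac{t^{K(\gamma)}e^{-s\ell(\gamma)}}{Z_{s,t}(X)},
\qquad
Z_{s,t}(X)\coloneqq\sum_\gamma t^{K(\gamma)}e^{-s\ell(\gamma)} .
\]
The main case is $t=1$. Then $\PP_{s,1}$ is the uniform measure on $\{\ell\le R\}$ for a random cutoff $R$, whose density is $se^{-sR}\,\#\{\ell\le R\}/Z_{s,1}(X)$. Letting $s\to0$ with $X$ fixed corresponds to the limit $R\to\infty$ above. We keep $s$ fixed instead.

\begin{df}
A sequence $(X_n)$ of closed hyperbolic surfaces, of genera $g_n$, is \emph{expanding} if
\begin{itemize}
\item[(H1)] the systole of $X_n$ is bounded below,
\item[(H2)] the first non-zero eigenvalue of the Laplacian of $X_n$ is bounded below,
\item[(H3)] for every $R$, the points of $X_n$ with injectivity radius less than $R$ have total area $o(g_n)$.
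\end{itemize}
\end{df}
Condition (H3) is Benjamini--Schramm convergence to the hyperbolic plane, and it forces $g_n\to\infty$. The principal congruence covers of a closed arithmetic surface form an expanding sequence.

Our main result is the following.

\begin{thm}\label{thm:main}
Let $(X_n)$ be an expanding sequence, let $t>0$, and let $\gamma_n$ be a multicurve on $X_n$ with law $\PP_{s,t}$.
\begin{enumerate}
\item If $0<s<1$, then $\Ell(\gamma_n)$ converges in distribution to $\PD(t/2)$. Moreover there are constants $0<c<C$ such that $cg_n\le\ell(\gamma_n)\le Cg_n$ with probability tending to $1$.
\item If $s>1$, then $\ell(\gamma_n)/g_n\to0$ in probability.
\end{enumerate}
\end{thm}

No average over surfaces is taken. For $t=1$, the three longest components carry on average about $75.8\%$, $17.1\%$ and $4.9\%$ of the length, as in~\cite{DL22}. This now holds on each surface of the sequence, for multicurves with bounded length per unit area.

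Weil--Petersson random surfaces satisfy (H2) and (H3) with probability tending to $1$. They satisfy (H1) with probability as close to $1$ as we like, if the bound is small enough~\cite{Mir13,Mon22}. This gives a quenched statement.

\begin{cor}
Let $X$ be a Weil--Petersson random surface of genus $g$, and let $0<s<1$. As $g\to\infty$, the conditional law of $\Ell(\gamma)$ given $X$, under $\PP_{s,t}$, converges in probability to $\PD(t/2)$.
\end{cor}

The theorem also shows that requiring a multicurve to be connected costs nothing at the exponential scale.

\begin{cor}\label{cor:simple}
Let $(X_n)$ be expanding and $0<s<1$. There is $c>0$ such that, for large $n$,
\[
\sum_{\alpha}e^{-s\ell(\alpha)}=e^{o(g_n)}Z_{s,1}(X_n)\ge e^{cg_n},
\]
where $\alpha$ runs over the simple closed geodesics of $X_n$.
\end{cor}

\subsection{Further remarks}

\subsubsection{Geodesics of finite length}
Mirzakhani and Petri~\cite{MP19} described the geodesics of bounded length on Weil--Petersson random surfaces. Wu and Xue~\cite{WX25} showed that on these surfaces most closed geodesics much shorter than $\sqrt g$ are simple. Dozier and Sapir~\cite{DS23} showed, under (H1) and (H2), that most closed geodesics much longer than $\sqrt g\log g$ are not. At lengths of order $g$, simplicity is therefore a strong constraint. The frequencies of curves studied in~\cite{DGZZ22,DL22}, and for non-simple curves in~\cite{LRST26}, are defined by sending the length to infinity first. We are not aware of an earlier result on the length partition at the scale of the genus.

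\subsubsection{Loop models}
The measure $\PP_{s,t}$ is a gas of non-crossing loops. Poisson--Dirichlet laws are predicted for the long loops of many such models~\cite{GUW11,GLU12,NCSOS13}. The prediction rests on the following heuristic, which we borrow from these works. Local reconnections split and merge the loops. If the two strands at a reconnection behave like independent uniform points, then the loop lengths are stationary for a split-and-merge chain, which characterizes the Poisson--Dirichlet law (see~\cite{DMZZ04}). The heuristic has been justified for random transpositions~\cite{Sch05} and for stationary random stirring on tori~\cite{IT20}, where the strands have a great deal of symmetry. The independence of the two strands is what has to be proved here. Our starting point for it recalls the indistinguishability theorem of Lyons and Schramm~\cite{LS99}: a local modification cannot produce a stationary object whose two halves have different statistics.

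\subsubsection{What is not proved}
The argument gives no rate of convergence and does not treat $s=1$. It is not uniform as $s\to0$, so it does not reprove the theorem of~\cite{DL22}. We also do not treat a deterministic sharp cutoff $\ell\le R$.

\subsection{Proof overview and structure of the paper}
Section~\ref{sec:background} collects background. Section~\ref{sec:counting} contains counting estimates. The main one says that a mod~$2$ homology class contains few geodesics that seldom come close to themselves. It implies that $\gamma$ has positive density when $s<1$.

In Section~\ref{sec:flips} we pass to a limit in which $\gamma$ looks locally like a lamination of the hyperbolic plane. Two adjacent leaves $x$ and $y$ can be reconnected at finite cost, which produces a leaf with the past of $x$ and the future of $y$. By the ergodic theorem, the two halves of this leaf meet any given part of $\gamma$ with the same frequency. So $x$ and $y$ have the same frequencies, and the spectral gap makes these frequencies constant over the surface.

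This reasoning fails for the parts of $\gamma$ that the reconnection itself alters. Section~\ref{sec:returns} deals with them by means of a second reconnection, and shows that $\gamma$ does not come back near itself before a time of order $g$.

In Section~\ref{sec:proof} we deduce that adjacent strands are independent. Their relative orientation could still be biased, but only if $\gamma$ nearly bounded mod~$2$, and Section~\ref{sec:counting} excludes this. The Poisson--Dirichlet law then follows from a symmetry of perfect matchings.

\section{Background material}\label{sec:background}
From now on $(X_n)$ is expanding and we drop the index $n$. Constants $c,C>0$ depend only on $s$, $t$ and the bounds in (H1) and (H2), and may change from line to line. The notation $o(1)$ refers to $n\to\infty$, while $o_\eta(1)$ denotes a quantity independent of $n$ that tends to $0$ with $\eta$. We replace a component of multiplicity $m$ by $m$ parallel copies, and we call the resulting curves the \emph{loops} of $\gamma$.

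\subsection{Triangulations and normal coordinates}
By (H1), the Delaunay triangulation of a fine net is a geodesic triangulation of $X$ with between $cg$ and $Cg$ edges, edge lengths in $[c,1]$, and angles at least $c$. These bounds survive a small displacement of the vertices, so we may assume that no closed geodesic contains a vertex. By (H2) and Buser's inequality~\cite{Bus82}, the Cheeger constant of $X$ is at least $c$. Hence the graph of the triangulation is an expander, and $X$ has diameter at most $C\log g$.

If $\sigma$ is a multicurve or a geodesic segment, its \emph{crossing vector} $\bn(\sigma)$ records how many times it crosses each edge. Its \emph{support} $\supp\sigma$ is the set of edges that it crosses. The entries of $\bn(\sigma)$ add up to at most $C(\ell(\sigma)+1)$. A multicurve $\gamma$ is determined by $\bn(\gamma)$, and $\bn(\gamma)$ mod $2$ is a cocycle dual to the class $[\gamma]\in H_1(X;\ZZ/2)$.

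Summing over crossing vectors and using $K\le3g-3$ gives $1\le Z_{s,t}\le C^g$. Applying this to $s/2$ we get
\begin{equation}\label{eq:tail}
\PP_{s,t}(\ell(\gamma)\ge L)\le C^ge^{-sL/2}.
\end{equation}
By (H1) and (H3) there are $o(g)$ closed geodesics of length at most $R$. So for every fixed $R$,
\begin{equation}\label{eq:K}
K(\gamma)\le\ell(\gamma)/R+o(g).
\end{equation}

Two edges are \emph{neighbours} if they lie in a common triangle. The support of a connected curve is connected in this sense. There are at most $C^j$ ways to extend a given set of edges to a set of $j$ edges in which every connected component meets the given set. Choosing first a support and then the entries of $\bn$, we obtain the following bounds.

\begin{lem}\label{lem:count}
At most $\exp(o_\eta(1)(g+L))$ multicurves of length at most $L$ have a support of size at most $\eta g$. At most $Cg\exp(o_\eta(1)L)$ simple closed geodesics of length at most $L$ have a support of size at most $\eta L$.
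\end{lem}

\subsection{The Poisson--Dirichlet distribution}\label{ssec:PD}
Cut $[0,1]$ into intervals of lengths $v_1\ge v_2\ge\cdots$, and throw $k$ independent uniform points. Grouping the points that fall in the same interval gives a partition of $\{1,\dots,k\}$. The distribution $\PD(\theta)$ is the law of $(v_i)$ for which, for every $k$, a partition with blocks of sizes $b_1,\dots,b_j$ has probability proportional to
\begin{equation}\label{eq:Ewens}
\theta^j\,(b_1-1)!\cdots(b_j-1)!\,.
\end{equation}
Under $\PD(\theta)$ the $v_i$ are almost surely distinct and add up to $1$. By Kingman's correspondence, random sequences $(v_i)$ converge in distribution to $\PD(\theta)$ if and only if the associated partitions converge to~\eqref{eq:Ewens} for every $k$. See~\cite[Chapter~2]{Ber06}.

\subsection{Ultraproducts}
It is enough to prove convergence along an arbitrary non-principal ultrafilter on the set of indices $n$, and we fix one. A sequence of sets or functions indexed by $n$ defines an \emph{internal} set or function on the ultraproduct. A sequence of real numbers defines a number that is \emph{finite} or \emph{infinite}. A finite number has a standard part, its limit, and is \emph{infinitesimal} if this limit is $0$.

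A sequence of measures with bounded total mass defines a countably additive \emph{Loeb measure}. We use the following properties~\cite{Cut00,ES12}.
\begin{itemize}
\item The measure of an internal set is the limit of the measures of its terms.
\item Every measurable set differs from an internal set by a null set. If it has positive measure, it contains an internal set of positive measure.
\item Fubini's theorem holds, in the form due to Keisler.
\end{itemize}

\section{Counting estimates}\label{sec:counting}
From here until Section~\ref{ssec:end} we assume $0<s<1$, and $\gamma$ has law $\PP=\PP_{s,t}$.

\subsection{Deleting loops}
Suppose that a set $\cF(\gamma_0)$ of multicurves is given for each multicurve $\gamma_0$. Comparing the weights of $\gamma_0+\beta$ and of $\gamma_0$ gives
\begin{equation}\label{eq:delete}
\PP\big(\gamma=\gamma_0+\beta\text{ for some }\gamma_0\text{ and }\beta\in\cF(\gamma_0)\big)
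\le\sup_{\gamma_0}\sum_{\beta\in\cF(\gamma_0)}(1+t)^{K(\beta)}e^{-s\ell(\beta)} .
\end{equation}
Together with~\eqref{eq:K} and Lemma~\ref{lem:count}, this shows that a long part of $\gamma$ cannot be confined to few edges.

\begin{lem}\label{lem:thin}
\begin{enumerate}
\item For every $a>0$ there is $\eta>0$ such that, with probability tending to $1$, no union of loops of $\gamma$ has length at least $ag$ and a support of size at most $\eta g$.
\item There is $\eta>0$ such that for every $a>0$, with probability tending to $1$, no loop $\beta$ of $\gamma$ satisfies both $\ell(\beta)\ge ag$ and $|\supp\beta|\le\eta\,\ell(\beta)$.
\end{enumerate}
\end{lem}

\subsection{Homologous geodesics}
In this subsection a \emph{curve} is a primitive closed geodesic or a geodesic segment. A segment is closed up by a shortest path between its ends, so that every curve $\sigma$ has a class $[\sigma]\in H_1(X;\ZZ/2)$.

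A point of $\sigma$ is \emph{$D$-crowded} if, in the universal cover, the corresponding point on one lift of $\sigma$ is within distance $D$ of another lift. The curve is \emph{$(D,\eta)$-sparse} if its $D$-crowded points can be covered by $\eta\,\ell(\sigma)$ balls of radius $1$.

\begin{lem}\label{lem:homology}
For every $\varepsilon>0$ there are $D,\eta>0$ with the following property. Let $a>0$, let $n$ be large enough and let $L\ge ag$. For every class $h$ there is a triangulation as above for which the $(D,\eta)$-sparse curves of length at most $L$ in the class $h$ have at most $e^{\varepsilon L}$ distinct crossing vectors.
\end{lem}

\begin{proof}
Fix one such curve $\sigma_0$, and take $D$ large. Move each vertex independently and uniformly in a ball of small fixed radius. The expected number of vertices within $e^{-D/2}$ of $\sigma_0$ is at most $Ce^{-D/2}L$, so we can fix a triangulation that satisfies this bound. Let $\sigma$ be another such curve. We claim that $\bn(\sigma)$ and $\bn(\sigma_0)$ differ on at most $\varepsilon_1L$ edges, where
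\[
\varepsilon_1=C\big(De^{-D/3}+e^{4D}\eta\big)+o(1).
\]

The two closed-up curves are homologous mod $2$, so together they bound a region $Y$. After replacing $Y$ by its complement if necessary, the Cheeger inequality shows that $Y$ has area at most $CL$.

Call a point of one curve \emph{far} if it is not crowded, is more than $D/3$ away from the other curve, and is more than $D$ away from the closing paths. From each far point draw the perpendicular of length $D/3$ on the side of $Y$. These segments stay in $Y$, and those issued from the same curve are disjoint. So the far points have total length at most $CL/\sinh(D/3)$.

Let $N$ be the set of points of $X$ within $4D$ of a closing path or of a crowded point of either curve. It is covered by $Ce^{4D}(\eta L+\log g)$ unit balls. Call a point $x$ of one curve \emph{regular} if $x\notin N$ and the interval of length $4D$ centred at $x$ on that curve stays within $D/3+1$ of the other curve. If $x\notin N$ is not regular, then it lies within $2D+1$, along its curve, of a unit interval of far points. Such points $x$ are therefore covered by $CDe^{-D/3}L$ unit intervals.

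Near a regular point there are no crowded points. So the whole interval of length $4D$ stays within $D/3+1$ of one and the same lift of the other curve. The two geodesics are then within $Ce^{-D}$ of each other near the middle of the interval. Consequently, suppose that an edge is crossed only at regular points and has no endpoint within $e^{-D/2}$ of $\sigma_0$. Then it is crossed either once by both curves or by neither. This proves the claim.

It remains to count. The edges of $\supp\sigma_0$ on which the two vectors differ form a subset of size at most $\varepsilon_1L$ of a set of size at most $CL$. The other edges on which they differ form $\supp\sigma\setminus\supp\sigma_0$. Either this set is connected, or each of its components contains a neighbour of $\supp\sigma_0$. We describe it by choosing one root per component and then extending. Finally, the entries of $\bn(\sigma)$ on all these edges add up to at most $CL$. Altogether there are at most $Cg\exp(o_{\varepsilon_1}(1)L)$ possibilities. We conclude by taking $D$ large and then $\eta$ small.
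\end{proof}

\begin{prop}\label{prop:sparse}
There are $D,\eta>0$ with the following property. Let $a>0$, and let $\cH$ be a set of $e^{o(g)}$ classes in $H_1(X;\ZZ/2)$. Then the probability that $[\gamma]\in\cH$ and that $\gamma$ has a $(D,\eta)$-sparse loop of length at least $ag$ tends to $0$.
\end{prop}

\begin{proof}
Take $D$ and $\eta$ from Lemma~\ref{lem:homology} with $\varepsilon=s/2$. Let $\cF(\gamma_0)$ be the set of $(D,\eta)$-sparse simple closed geodesics of length at least $ag$ whose class lies in $\cH+[\gamma_0]$. A simple closed geodesic is determined by its crossing vector. So the right-hand side of~\eqref{eq:delete} is at most $e^{o(g)}\sum_{L\ge ag}e^{-sL/2}$, the sum being over integers.
\end{proof}

\subsection{Positive density}

\begin{prop}\label{prop:density}
For large $n$ we have $Z_{s,t}\ge e^{cg}$. With probability tending to $1$ we have $|\supp\gamma|\ge cg$, and hence $\ell(\gamma)\ge cg$.
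\end{prop}

\begin{proof}
Let $\varepsilon=(1-s)/4$ and take $D\ge2$ and $\eta$ from Lemma~\ref{lem:homology}. We are free to decrease $\eta$. Let $\sigma$ be a geodesic segment of length $L=ag$ whose initial vector is distributed according to the Liouville probability measure. Call a unit time interval \emph{bad} if it contains a $D$-crowded point.

If the $i$-th interval is bad, then for some $j$ the lift of $\sigma(i)$ is within $D+2$ of a non-trivial translate of the lift of $\sigma(j)$. For $|i-j|\le R$ this bounds the injectivity radius at $\sigma(i)$, and so has probability $o(1)$.

For $|i-j|=\tau>R$ we use (H2). It implies that averaging over circles of radius $\tau$ has norm at most $Ce^{-c\tau}$ on $L^2$ functions of mean zero. Apply this to the indicator functions of the balls of radii $1$ and $D+3$ about each vertex, and sum over the vertices. We find that $\sigma(i)$ and $\sigma(j)$ are within $D+2$ of each other with probability at most $C_D(e^{-c\tau}+1/g)$.

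The expected number of bad intervals is thus at most $L\,(o(1)+C_De^{-cR}+C_Da)$. We fix $R$ large and $a$ small, so that with probability at least $1/2$ there are at most $\eta L$ bad intervals. Such segments are $(D,\eta)$-sparse.

Consider those among them that lie in a given class. They have at most $e^{\varepsilon L}$ crossing vectors. Given the crossing vector and the first and last triangles, the sequence of triangles visited is determined, except for a binary choice at each passage through a triangle that is visited more than once. There are at most $C\eta L$ such passages. A given sequence of triangles has probability at most $Ce^{-L}$. If $\eta$ is small, it follows that at least $e^{(1-3\varepsilon)L}$ classes occur.

Resolve the self-crossings of a closed-up segment and pull the result tight. This gives a multicurve of length at most $L+C\log g$ in the same class. By~\eqref{eq:K} we get $Z_{s,t}\ge e^{(1-3\varepsilon-s)L-o(g)}$, which is the first assertion.

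By Lemma~\ref{lem:count} and~\eqref{eq:K}, the multicurves with a support of size at most $\eta'g$ have total weight at most $\exp(o_{\eta'}(1)g+o(g))$. The second assertion follows.
\end{proof}

\section{Leaves, contacts and flips}\label{sec:flips}

\subsection{The limit space}
We now work in the ultraproduct. An \emph{outcome} consists of $\gamma$ together with some auxiliary random variables, introduced when needed. An \emph{arrow} is a point of a loop together with a direction along the loop, and $\bar x$ is the reverse of the arrow $x$.

We give the arrows the measure $\mu$ defined by length divided by $g$. We give the vertices the counting measure divided by $g$. By~\eqref{eq:tail} these define finite Loeb measures, both for almost every fixed outcome and jointly with the outcome. The words ``almost every'' refer to the joint measure. A length is \emph{macroscopic} if its ratio to $g$ is not infinitesimal.

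The \emph{leaf} of an arrow $x$ is the set of arrows obtained by moving $x$ a finite distance along its loop, forwards or backwards. We use the same letter for an arrow and for its leaf, and we forget the direction when it plays no role.

A vertex is \emph{good} if its injectivity radius is infinite and each ball of finite radius about it meets only finitely many lifts of loops. Almost every vertex is good, by (H3) and~\eqref{eq:tail}. Arrows at finite distance from a good vertex are \emph{visible} and the others are \emph{hidden}. Let $\nu$ be the restriction of $\mu$ to visible arrows. We do not claim that $\nu=\mu$.

Taking standard parts around a good vertex gives a locally finite family of geodesics in the hyperbolic plane, no two of which cross. We call it the \emph{picture}. Its members correspond to the leaves at finite distance from the vertex.

A unit ball contains a bounded number of vertices, and a good vertex has only a finite length of $\gamma$ near it. Hence a set of visible leaves is null if and only if the vertices at finite distance from it form a null set. In particular, a property of almost every leaf holds for all the leaves of almost every picture. For the same reason, every internal union of loops $\beta$ satisfies
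\begin{equation}\label{eq:supp}
|\supp\beta|/g\le C\nu(\beta)+\text{an infinitesimal}.
\end{equation}
Thus $\nu(\gamma)>0$ almost surely, by Proposition~\ref{prop:density}.

\begin{lem}\label{lem:ergodic}
Let $\Phi$ be a measurable function of the outcome and of an undirected visible leaf, with values in a standard Borel space. Suppose that $\Phi$ is constant on almost every picture. Then, for almost every outcome, $\Phi$ is constant almost everywhere. Moreover almost every picture is non-empty.
\end{lem}

\begin{proof}
View $\Phi$ as a function of the good vertices, with a special value where the picture is empty. For a Borel set $B$, the set of vertices $\{\Phi\in B\}$ has a null edge boundary. It agrees with an internal set up to a null set, so by expansion it is null or conull. Apply this to a countable separating family of sets $B$. The special value is excluded because $\nu(\gamma)>0$.
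\end{proof}

\subsection{Contacts and flips}
A \emph{contact} is a geodesic arc of positive length $d$ that meets $\gamma$ exactly at its two ends, at right angles. These ends are its \emph{feet}. If there are parallel loops, a foot lies on the copy facing the arc. We give the contact the parameter and the weight
\[
u\coloneqq\log\sinh(d/2),\qquad w(u)\coloneqq e^{-10|u|-2su}.
\]
A \emph{directed contact} is an ordered pair $(x,y)$ of arrows at the two feet, such that the arc lies on the left of both or on the right of both. If $(x,y)$ is a directed contact, so are $(y,x)$ and $(\bar x,\bar y)$. Let $W$ be the measure that gives mass $w(u)/g$ to each directed contact, and let $m$ be its first marginal.

We need two bounds. First, the lifts of loops that have a contact with a given side of a given lift project onto disjoint intervals of it. These intervals have length $2\log\coth(d/2)$ and are centred at the feet, as in~\cite{Bas93}. Hence the contacts with a foot in a unit interval of a loop have total weight at most $C$, and those with $|u|>R$ have total weight at most $Ce^{-R}$.

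Second, the number of contacts with $|u|\le R$ and a foot in a given unit ball is bounded in terms of $R$. Indeed, in the universal cover, each complementary region that contains such a contact has a definite area in a ball of bounded radius, and has boundedly many sides meeting that ball.

It follows that $W$ is a finite measure, carried by the visible contacts with $u$ finite.

Let $(x,y)$ be such a contact. To \emph{flip} it, cut $\gamma$ at $x$ and at $y$. Join the past of $x$ to the future of $y$, and the past of $y$ to the future of $x$, along the two sides of the arc. Then pull the result tight. We obtain a multicurve $\gamma'$ with $[\gamma']=[\gamma]$. It has a directed contact $(x',y')$, where $x'$ lies on the strand made of the past of $x$ and the future of $y$. Flipping $(x',y')$ gives back $\gamma$ and $(x,y)$.

\begin{lem}\label{lem:flip}
\begin{enumerate}
\item The flip changes the picture only by replacing $x$ and $y$ with $x'$ and $y'$. The leaf $x'$ joins the backward endpoint of $x$ to the forward endpoint of $y$.
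\item After removing arcs of finite length around the feet, $\gamma$ and $\gamma'$ can be identified by a map that preserves length along the loops. Points at infinite distance from the feet along $\gamma$ move by an infinitesimal amount. The measure $m$ is unchanged.
\item Jointly with the outcome, the image under the flip of a measurable set $\mathcal A$ of directed contacts has $W$-measure $\int_{\mathcal A}t^{K(\gamma')-K(\gamma)}\,dW$.
\end{enumerate}
\end{lem}

\begin{proof}
The injectivity radius at the contact is infinite. So the loops through its feet have infinite length, and the feet are at infinite distance along $\gamma$. The reconnected curves therefore lift to paths made of geodesic arcs of infinite length. Each corner is modelled on two rays with distinct endpoints. Such a path is exponentially close to its geodesic away from the corners. This gives~(1) and the identification in~(2). The pictures at infinite distance from the contact are unchanged, and hence so is $m$.

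Apply Ptolemy's relation to the ideal quadrilateral spanned by $x$ and $y$. Up to infinitesimals, it shows that the new contact has parameter $-u$ and that $\ell(\gamma')-\ell(\gamma)=4u$. Since $e^{-4su}w(-u)=w(u)$, we get~(3).
\end{proof}

The auxiliary variables will include random marks on $\gamma$, which we transport to $\gamma'$ by~(2). In each case their conditional law changes by an infinitesimal amount in total variation, so that~(3) remains true. We will often use the following consequence. \emph{A property of almost every picture still holds after any finite number of flips in that picture.}

\begin{lem}\label{lem:generic}
In almost every picture, no two leaves have a common endpoint, and every leaf has a contact on each side.
\end{lem}

\begin{proof}
Suppose that a leaf $x$ shares its forward endpoint with a different geodesic of the picture, say on its left. Take the closest such geodesic. The point of $x$ at distance $1$ from it is a distinguished point of $x$. Translation along the loops preserves the finite measure $\nu$, so the leaves that have a distinguished point form a null set.

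Next consider the leaves whose left side contains no other leaf. The perpendiculars of length $R$ drawn from them to that side are disjoint. So these leaves have measure at most $C/\sinh R$, for every $R$.

Finally, suppose that several leaves coincide as geodesics. By the first two steps, the leftmost one has a contact on its left. Flipping this contact produces two different geodesics with a common endpoint, which is excluded by the first step.
\end{proof}

Two leaves of a picture are \emph{adjacent} if no leaf separates them. Adjacent pairs correspond to contacts. Since pictures are locally finite, any two leaves of a picture are joined by a finite chain of adjacent ones. So Lemma~\ref{lem:ergodic} applies to every function that takes the same value on adjacent leaves.

\subsection{Frequencies}
Let $x$ be a visible arrow and $A$ a set of directed leaves. Consider the directed contacts whose first arrow lies at most $T$ ahead of $x$ on its leaf and whose second arrow lies in $A$. Divide their total weight by $T$, and let $p_x^+(A)$ be the limit as the ordinary real number $T$ tends to infinity. Define $p_x^-(A)$ in the same way, looking backwards. When both limits exist and are equal we write $p_x(A)$. These numbers depend only on the leaf and involve only its picture.

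Birkhoff's theorem, applied to the unit translation along the loops, gives the following.
\begin{itemize}
\item[(B1)] Let $\mathcal A$ be a measurable set of directed contacts. Along almost every leaf, $\mathcal A$ has the same weighted frequency in both directions. This frequency integrates to $W(\mathcal A)$, and it is positive on almost every leaf that carries a contact of $\mathcal A$.
\item[(B2)] Let $f$ be a measurable labelling of the leaves by points of a compact metric space. For almost every $x$, the weighted empirical measures of the labels of the adjacent leaves converge weakly, in both directions, to the same measure $\pi_x$. Moreover $p_x(\{f=a\})=\pi_x(\{a\})$ for all labels $a$ simultaneously.
\end{itemize}
For the last assertion, apply (B1) to a measurable enumeration of the atoms of $\pi_x$, and use weak convergence for the other values of $a$.

The whole proof rests on the next lemma.

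\begin{lem}\label{lem:identity}
For almost every directed contact $(x,y)$ the following holds. If $A$ is a set of leaves such that $p_{x'}(A)$ exists in $\gamma'$, then
\[
p_x^-(A)=p_{x'}(A)=p_y^+(A).
\]
The flip does not change the frequencies along the other leaves of the picture.
\end{lem}

\begin{proof}
The leaf $x'$ is asymptotic to $x$ in the past. Far in the past it has the same adjacent leaves as $x$, at asymptotically the same distances. The contacts with $|u|$ large have uniformly small weight. So $p^-_{x'}(A)=p_x^-(A)$, and in the same way $p^+_{x'}(A)=p_y^+(A)$.

On any other leaf, the four endpoints of $x$ and $y$ project into a bounded interval, by Lemma~\ref{lem:generic}. The contacts with a foot outside this interval are unchanged.
\end{proof}

Take for $A$ the set of all leaves. By Lemma~\ref{lem:ergodic}, the total frequency is almost everywhere equal to a number $\kappa>0$ that depends only on the outcome. Thus
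\begin{equation}\label{eq:kappa}
m=\kappa\,\nu\quad\text{on measurable unions of leaves.}
\end{equation}

\section{Absence of short returns}\label{sec:returns}
This section is devoted to the following statement. Leaves are undirected unless we say otherwise.

\begin{prop}\label{prop:returns}
Almost every visible leaf lies on a loop of macroscopic length. In almost every picture, two distinct leaves that lie on the same loop are at macroscopic distance along it.
\end{prop}

Fix a positive infinitesimal $\iota$ such that $\iota g$ is infinite. We prove the proposition with ``macroscopic'' replaced by ``larger than $\iota g/2$''. This suffices. Indeed, if the proposition failed, it would fail on an internal set of positive measure. On that set the relevant lengths, divided by $g$, would have an infinitesimal supremum.

\subsection{Cutting at a random scale}
We do not yet know how long the loops are, so we let $\gamma$ choose the scale. Sample an arrow with probability proportional to the contact weights. Round the length of its loop up to a power of $2$, and let $r$ be the minimum of this number and $\iota g$. Then $r$ is infinite. Since $r$ comes from a sampled loop, almost surely
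\begin{equation}\label{eq:r}
m(\text{loops longer than }r/2)>0,
\quad\text{and if }r<\iota g,\quad
m(\text{loops of length}\le r)>0 .
\end{equation}

A flip changes the conditional law of $r$ by an infinitesimal amount in total variation. Indeed, it alters at most two loops. Before and after the flip, the altered loops shorter than $\iota g$ carry infinitesimal mass, and the longer ones all give the value $r=\iota g$. So we may keep $r$ unchanged when we flip.

Put Poisson marks on $\gamma$ with intensity $1/r$, and call \emph{pieces} the connected components of their complement. A piece is \emph{open} if it is an arc, and \emph{closed} if it is a whole unmarked loop. Almost every leaf $x$ lies in a single piece, denoted $[x]$.

The open pieces have positive $m$-measure almost surely. This follows from~\eqref{eq:r}: a loop of macroscopic length is almost surely marked, and the law of large numbers applies to the other loops.

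Label each piece by its type and by an independent uniform number in $[0,1]$. Distinct pieces that meet a given picture almost surely have distinct labels. By (B2), for almost every $x$ the frequency $p_x(A)$ exists for every piece $A$. We call $A$ an \emph{atom} of $x$ if $A$ is open and $p_x(A)>0$.

Since $r/g$ is infinitesimal, two independent arrows almost surely do not lie in the same open piece. Hence, almost surely,
\begin{equation}\label{eq:diffuse}
\text{each label is carried by an $m$-null set of open pieces.}
\end{equation}

\subsection{There are no atoms}

\begin{lem}\label{lem:atoms}
Almost every visible leaf has no atom.
\end{lem}

\begin{proof}
Let $x$ and $y$ be adjacent. Flipping their contact leaves all pieces other than $[x]$ and $[y]$ unchanged. The set $[x]\cup[y]$ remains a union of at most two pieces. So Lemma~\ref{lem:identity} gives
\begin{equation}\label{eq:basic}
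p_x(A)=p_y(A)\ \text{ for every piece }A\ne[x],[y],
\qquad
p_x([x]\cup[y])=p_y([x]\cup[y]).
\end{equation}

Let $\delta(x)$ be the frequency along $x$ of the union of all open pieces, minus the sum of the frequencies of the atoms. This difference does not change if we discard $[x]$ and $[y]$ from both terms. So the same lemma gives $\delta(x)=\delta(y)$. By~\eqref{eq:basic}, the property of having infinitely many atoms is also shared by $x$ and $y$. By Lemma~\ref{lem:ergodic}, almost every outcome therefore falls in one of the following two cases.

\smallskip
\emph{First case: $\delta=0$ and almost every leaf has finitely many atoms.}
By (B1), every open piece that contains a leaf adjacent to $x$ is an atom of $x$. Let $\Phi(x)$ be the finite set consisting of the labels of the atoms of $x$, together with the label of $[x]$ if that piece is open. For adjacent $x$ and $y$, each of $[x]$ and $[y]$ that is open contributes to both $\Phi(x)$ and $\Phi(y)$. The other pieces contribute to both or to neither, by~\eqref{eq:basic}. So $\Phi$ is constant, by Lemma~\ref{lem:ergodic}.

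Then almost all visible leaves in open pieces have their labels in one finite set. This contradicts~\eqref{eq:diffuse}, so the first case does not occur.

\smallskip
\emph{Second case: $\delta>0$, or almost every leaf has infinitely many atoms.}
We claim that $p_x(A)=p_y(A)$ for every open piece $A$ and all adjacent $x$ and $y$. By~\eqref{eq:basic} we only need to treat the case where $x$ lies in $A$ and $y$ does not.

Direct $x$, and let $A^-$ and $A^+$ be the parts of $A$ before and after it. These sets depend only on the directed leaf, so $p_x(A^-)$ and $p_x(A^+)$ exist by (B1).

Fix $\varepsilon>0$. In the present case, $x$ has directed contacts $(x,z)$ arbitrarily far in its future for which the piece $E=[z]$ is open, differs from $A$ and from $[y]$, and satisfies $p_x(E)\le\varepsilon$. Choose one that comes after the contact of $x$ with $y$. By~\eqref{eq:basic} we also have $p_y(E)\le\varepsilon$.

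Flip $(x,z)$. The pieces $A$ and $E$ are replaced by the open pieces
\[
A^-\cup E^+\qquad\text{and}\qquad B=E^-\cup A^+ ,
\]
where $E^-$ and $E^+$ are the parts of $E$ before and after $z$. The new leaf $x'$ lies in the first of them, and it is still adjacent to $y$. Neither $x'$ nor $y$ lies in $B$. So~\eqref{eq:basic}, applied after the flip, gives $p_{x'}(B)=p_y(B)$.

By Lemma~\ref{lem:identity}, the left-hand side equals $p_x^-(B)$, which is within $\varepsilon$ of $p_x(A^+)$. The right-hand side is within $\varepsilon$ of the upper and lower frequencies of $A^+$ along $y$, in either direction. Letting $\varepsilon\to0$ gives $p_x(A^+)=p_y(A^+)$. Reversing $x$ gives $p_x(A^-)=p_y(A^-)$. Adding the two proves the claim.

The atomic part of $\pi_x$, restricted to the labels of open pieces, is thus the same for adjacent leaves. By Lemma~\ref{lem:ergodic} it does not depend on $x$. If it charged some label, the leaves with that label would have positive $m$-measure, by (B1) and the symmetry of $W$. This contradicts~\eqref{eq:diffuse}, so it is zero.
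\end{proof}

\subsection{Proof of Proposition~\ref{prop:returns}}
We first show that, in almost every picture, no two distinct leaves lie in the same open piece. We use induction on the number $j$ of leaves that separate them.

For $j=0$, the two leaves are adjacent, and by (B1) their common piece would be an atom. This is excluded by Lemma~\ref{lem:atoms}.

Now let $x$ and $z$ lie in the same open piece and be separated by $j\ge1$ leaves. Let $y$ be the separating leaf adjacent to $x$. It lies in another piece, by the case $j=0$. Flip the contact between $x$ and $y$. One of the two new leaves lies in the same open piece as $z$, and it is separated from $z$ by $j-1$ leaves. This is excluded by the induction hypothesis, which remains valid after a flip.

Next, a leaf in an open piece is never adjacent to a leaf in a closed piece. Otherwise, flipping their contact would merge the two pieces into one open piece containing both new leaves. By Lemma~\ref{lem:ergodic}, and since open pieces have positive measure, almost every visible leaf lies in an open piece.

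A loop of length at most $r$ is unmarked with probability at least $1/e$. So these loops have zero $m$-measure. By~\eqref{eq:r} we conclude that $r=\iota g$ almost surely. Hence almost every visible leaf lies on a loop longer than $\iota g/2$.

Finally, two leaves at distance at most $\iota g$ along a loop lie in the same piece with conditional probability at least $1/e$. We have just seen that distinct leaves of a picture almost surely do not. \qed

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Adjacent leaves have the same frequencies}
We discard the marks of Section~\ref{sec:returns}. Let $z_1,z_2,\dots$ be independent uniform arrows of $\gamma$. To be definite we draw $\lfloor\sqrt g\rfloor$ of them, and we only use those of finite index.

Cutting $\gamma$ at $z_1,\dots,z_k$ produces $k$ arcs, and possibly some uncut loops. Each arc has two directions. We call the resulting $2k$ sets of arrows the \emph{segments of level $k$}. By Proposition~\ref{prop:returns}, almost every visible arrow $x$ lies in a segment $S_k(x)$ of level $k$ for all large $k$, and $\mu(S_k(x))\to0$.

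\begin{lem}\label{lem:segments}
For almost every directed contact $(x,y)$ and every segment $S$, we have $p_x(S)=p_y(S)$.
\end{lem}

\begin{proof}
Label a directed leaf by the sequence of the indices of the segments that contain it, level by level. By Proposition~\ref{prop:returns}, distinct leaves of a picture have distinct labels. So the measures $\pi_x$ of (B2) have no atoms.

For large $j$, let $B_j$ be the union of the segments of level $j$ that contain $x$, $\bar x$, $y$ or $\bar y$. The set $S\setminus B_j$ is a finite union of segments of $\gamma'$. Lemma~\ref{lem:identity} therefore gives $p_x(S\setminus B_j)=p_y(S\setminus B_j)$. As $j\to\infty$, the sets $B_j$ decrease to a set with finitely many labels. So $p_x(B_j)$ and $p_y(B_j)$ tend to $0$.
\end{proof}

\subsection{Orientations}
The next lemma is the source of the factor $1/2$ in the parameter $t/2$.

\begin{lem}\label{lem:orientation}
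For almost every visible leaf $x$ and every segment $S$, we have $p_x(S)=p_{\bar x}(S)$.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:segments} and~\ref{lem:ergodic}, the number $|p_x(S)-p_{\bar x}(S)|$ does not depend on $x$. Suppose that, on an event of positive probability, it is non-zero for some segment $S$, and take the first such $S$. Call a directed leaf \emph{positive} if $p_x(S)>p_{\bar x}(S)$, and \emph{negative} otherwise. The two arrows of a directed contact then have the same sign. We will show that this contradicts Proposition~\ref{prop:sparse}.

\smallskip
\emph{The class of $\gamma$ lies in a small set.}
Colour a complementary region of a picture black if it lies on the left of its positively directed boundary leaves, and white if it lies on their right. This is well defined, because any two boundary leaves of a region are adjacent. The colour changes across every leaf.

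We obtain a measurable colouring of the vertices whose coboundary agrees with $\bn(\gamma)$ mod $2$ on almost every edge. Replace it by an internal colouring that agrees with it almost everywhere. On an event of positive probability, $[\gamma]$ is then dual to a cocycle supported on $o(g)$ edges. So on this event $[\gamma]$ belongs to a deterministic set $\cH$ of $e^{o(g)}$ classes.

\smallskip
\emph{A flip splits off a sparse loop.}
Let $P$ be the set of positive arrows, and let $S'$ be any segment. By Lemmas~\ref{lem:segments} and~\ref{lem:ergodic}, $p_x(S')$ is constant on $P$. By (B1) and the symmetry of $W$, its value there is $m(S'\cap P)/\nu(P)$. The same holds for negative arrows. Hence, for almost every visible $x$,
\begin{equation}\label{eq:self}
p_x(S_k(x))>0\qquad\text{for all large }k .
\end{equation}

Take $D$ and $\eta$ from Proposition~\ref{prop:sparse}. Let $N_a$ be the set of visible arrows that lie within distance $D+2$ of another leaf whose distance from them along $\gamma$ is at most $ag$. By Proposition~\ref{prop:returns}, $\nu(N_a)\to0$ as $a\to0$.

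Fix an outcome. After dividing lengths by $g$ and taking standard parts, the macroscopic loops become ordinary circles, on which $\mu$ projects to Lebesgue measure. Let $\eta'>0$. The Hardy--Littlewood maximal inequality on these circles shows that, for small $a$, there is a set of leaves $x$ of positive $\nu$-measure such that
\[
\nu(I\cap N_a)\le\eta'\mu(I)\qquad\text{for every macroscopic arc $I$ with an end at $x$.}
\]

For such a leaf, take $k$ so large that $S_k(x)$ is shorter than $ag$ and~\eqref{eq:self} holds. There is then a directed contact $(x,y)$ with $y\in S_k(x)$. Flipping it splits off a loop $\beta$ that follows the arc $I$ between $x$ and $y$. This loop is macroscopic, by Proposition~\ref{prop:returns}.

Apart from those near the flipped contact, each visible $D$-crowded point of $\beta$ is the centre of an interval of length $2$ contained in $I\cap N_a$. The hidden points lie over a null set of vertices. So the $D$-crowded points of $\beta$ are covered by $C\eta'\ell(\beta)+o(g)$ unit balls. If $\eta'$ is small enough, $\beta$ is $(D,\eta)$-sparse.

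\smallskip
The contacts just constructed form a set of positive $W$-measure, and flips preserve $[\gamma]$. By Lemma~\ref{lem:flip}(3), there is $a'>0$ such that, with positive probability, $[\gamma]\in\cH$ and $\gamma$ has a $(D,\eta)$-sparse loop of length at least $a'g$. This contradicts Proposition~\ref{prop:sparse}.
\end{proof}

\begin{prop}\label{prop:product}
Almost surely, for all segments $S$ and $S'$,
\[
W(S\times S')=\frac{m(S)\,m(S')}{m(\gamma)} .
\]
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:segments}, \ref{lem:orientation} and~\ref{lem:ergodic}, $p_x(S')$ does not depend on $x$. By (B1), $W(S\times S')$ is this constant multiplied by $\nu(S)$. Integrating over all leaves shows that the constant is $m(S')/\nu(\gamma)$. We conclude by~\eqref{eq:kappa}.
\end{proof}

The marks $z_i$ are dense in the circles defined by the macroscopic loops, and $m$ has bounded density on these circles. So the proposition extends to all directed macroscopic arcs.

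\subsection{From contacts to length}
Hidden arrows have length but carry no contacts. We now show that they do not affect the proportions.

\begin{lem}\label{lem:length}
Almost surely, the macroscopic loops carry the whole of $\mu$, and on macroscopic arcs $m$ is a constant multiple of $\mu$.
\end{lem}

\begin{proof}
As $b\to0$, the $\nu$-measure of the loops shorter than $bg$ tends to $0$, by Proposition~\ref{prop:returns}. By~\eqref{eq:supp} and Lemma~\ref{lem:thin}(1), so does their $\mu$-measure. This is the first assertion. Similarly, \eqref{eq:supp} and Lemma~\ref{lem:thin}(2) show that every macroscopic loop has positive $\nu$-measure.

Let $v$ be the density of $m$ on the circles defined by these loops. By Lebesgue's differentiation theorem, at almost every visible leaf $x$ the forward and backward densities of $m$ exist and are both equal to $v(x)>0$. After flipping $(x,y)$, the leaf $x'$ has backward density $v(x)$ and forward density $v(y)$. So $v(x)=v(y)$. By Lemma~\ref{lem:ergodic}, $v$ is constant on $\{v>0\}$.

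It remains to show that $\{v=0\}$ is Lebesgue null. Suppose not, and let $\varepsilon>0$. Near a density point of this set there is a short arc $I_0$ with $m(I_0)\le\varepsilon\kappa\,\mu(I_0)$. Since its circle has positive $m$-measure, we can prolong $I_0$ at its two ends by disjoint arcs $I_1$ and $I_2$ with $0<m(I_i)\le\varepsilon\kappa\,\mu(I_0)$. Direct the three arcs in the same way.

By Proposition~\ref{prop:product}, the directed contacts in $I_1\times I_2$ have positive measure. Flipping one of them splits off a loop $\beta$ that contains $I_0$ and lies in $I_1\cup I_0\cup I_2$. By~\eqref{eq:kappa} and~\eqref{eq:supp},
\[
|\supp\beta|\le C\varepsilon\,\ell(\beta)+o(g).
\]
By Lemma~\ref{lem:flip}(3), $\gamma$ itself has such a macroscopic loop with positive probability. For small $\varepsilon$ this contradicts Lemma~\ref{lem:thin}(2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:simple}}\label{ssec:end}

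\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0<s<1$. The bounds on $\ell(\gamma)$ follow from~\eqref{eq:tail} and Proposition~\ref{prop:density}.

Fix $k\ge2$. Cutting $\gamma$ at $k$ arrows creates $2k$ ends, one incoming and one outgoing at each arrow. The arcs of $\gamma$ between the cuts define a perfect matching $M$ of these ends. Let $c(M)$ be the number of loops obtained by gluing the two ends of each arrow back together. Let $\rho$ be the law of $M(z_1,\dots,z_k)$.

Divide $W$ by $m(\gamma)$, a quantity that flips do not change. This gives a probability measure under which the outcome has its original law. By Proposition~\ref{prop:product} and Lemma~\ref{lem:length}, given the outcome, the segments of level $j$ that contain the two arrows of a directed contact $(x,y)$ are distributed as for two independent uniform arrows.

For $j\ge k$, these two segments determine $M(x,y,z_3,\dots,z_k)$, unless they come from the same arc or one of the arrows lies on an uncut loop. The probability of these exceptions tends to $0$ as $j\to\infty$. Hence $M(x,y,z_3,\dots,z_k)$ also has law $\rho$.

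Flipping $(x,y)$ acts on this matching by the transposition $\varsigma$ that exchanges the outgoing ends of the first two arrows. By Lemma~\ref{lem:generic}, the loops involved have multiplicity one before and after the flip. So $K(\gamma')-K(\gamma)=c(\varsigma M)-c(M)$, and Lemma~\ref{lem:flip}(3) gives
\[
\rho(\varsigma M)\,t^{-c(\varsigma M)}=\rho(M)\,t^{-c(M)} .
\]
The function $\rho(M)\,t^{-c(M)}$ is also invariant under permuting the arrows and under reversing any one of them. Together with $\varsigma$, these operations generate all permutations of the $2k$ ends. Therefore $\rho(M)$ is proportional to $t^{c(M)}$.

Now group the marks $z_1,\dots,z_k$ according to their loops. A partition with blocks of sizes $b_1,\dots,b_j$ arises from $\prod_i2^{b_i-1}(b_i-1)!$ matchings. Its probability is thus proportional to $(t/2)^j\prod_i(b_i-1)!$, which is~\eqref{eq:Ewens} with $\theta=t/2$. By Section~\ref{ssec:PD}, the sorted normalized lengths of the loops converge to $\PD(t/2)$.

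The entries of the limit are distinct and add up to $1$. So grouping parallel loops into components does not change the limit. This proves~(1).

Finally let $s>s'>1$. By (H1) there are at most $Cge^L$ closed geodesics of length at most $L$, and by (H3) there are $o(g)$ of them for each fixed $L$. Summing over the primitive closed geodesics $\alpha$, we get
\[
\log Z_{s',t}\le C\sum_\alpha e^{-s'\ell(\alpha)}=o(g).
\]
Hence $\PP_{s,t}(\ell(\gamma)\ge ag)\le e^{-(s-s')ag+o(g)}$ for every $a>0$. This proves~(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
Let $\varepsilon>0$. Under $\PD(1/2)$, the largest entry exceeds $1-\varepsilon$ with positive probability. So, with $\PP_{s,1}$-probability bounded below, $\gamma$ is the sum of one simple closed geodesic and of a multicurve of length at most $C\varepsilon g$. By Lemma~\ref{lem:count} there are at most $\exp(o_\varepsilon(1)g)$ multicurves of that length. Hence
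\[
c(\varepsilon)\,Z_{s,1}\le e^{o_\varepsilon(1)g}\sum_\alpha e^{-s\ell(\alpha)}\le e^{o_\varepsilon(1)g}Z_{s,1},
\]
with $c(\varepsilon)>0$ and the sum taken over simple closed geodesics. We conclude by letting $\varepsilon\to0$ and using Proposition~\ref{prop:density}.
\end{proof}

\end{document}
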